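\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{\textbf{Remark}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\rH}{\mathrm H}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
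\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{The $p$-adic $L$-function on the eigencurve\\ without $p$-adic periods\footnote{2020 Mathematics Subject Classification. 11F67, 11F85, 11F33, 11F70, 22E50}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
On construit une fonction $L$ $p$-adique en deux variables, \`a valeurs scalaires, sur la courbe de Hecke priv\'ee d'un ensemble discret explicite, en poids pair et sous une hypoth\`ese r\'esiduelle. Sa formule d'interpolation ne contient aucune constante ind\'etermin\'ee.
\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We construct a scalar-valued two-variable $p$-adic $L$-function on the eigencurve minus an explicit discrete set, boundary in characteristic $p$ included. It interpolates the $p$-adic $L$-functions of all non-critical refined forms at once, with no undetermined constant: one divides by an explicit complex period and an explicit Euler factor. We assume that the weights are even and that the residual representation is irreducible and generic at $p$. The proof trivializes the sheaf of overconvergent modular symbols by means of a multiplicity one property modulo $p$ for the normalizer of a non-split torus.
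\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Introduction}
The $p$-adic $L$-function of an ordinary eigenform varies analytically along its Hida family. In finite slope the parameter space is the eigencurve of Coleman and Mazur \cite{CM}, to which Andreatta--Iovita--Pilloni \cite{AIP} and Johansson--Newton \cite{JN} have added a boundary in characteristic $p$. Wang \cite[Th\'eor\`eme 1.1]{Wa} shows that each non-critical classical point of the normalized cuspidal eigencurve has an affinoid neighbourhood $X$ carrying a distribution $\mu_X$ with
\[\mathrm{Ev}_f(\mu_X)=C(f)\,\mu_f\]
at the non-critical classical points $f$ of $X$. Neither $X$ nor the ``$p$-adic periods'' $C(f)\in\overline\Q_p^*$ are specified. We show that, for a suitable choice of complex periods, a single $X$ serves for all these points and $C(f)$ is the inverse of an Euler factor.

Let $p$ be an odd prime, $N$ an integer prime to $p$, and $\eps$ an even Dirichlet character modulo $N$. Let $\m=(\bar a_\ell)_{\ell\neq p}$ be the reduction of the system of eigenvalues of a cuspidal eigenform of level $N$, character $\eps$ and weight $\geq2$, and let $\bar\rho:\mathcal G_\Q\to\GL_2(\Fb)$ be its Galois representation. Let $\omega$ denote the Teichm\"uller character and its reduction. We assume throughout:
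\begin{equation}\tag{H}
\text{$\bar\rho$ is irreducible, and $(\bar\rho|_{\mathcal G_{\Q_p}})^{\rm ss}$ is not a twist of $1\oplus\omega$.}
\end{equation}
Let $\fC$ be the part belonging to $\m$ of the reduced cuspidal eigencurve of tame level $N$ and character $\eps$, with its boundary. It is formed with the operators $U_p$ and $T_\ell$, $\ell\neq p$, where $T_\ell=U_\ell$ if $\ell\mid N$. We do not normalize it. It carries eigenvalues $\alpha\in\cO(\fC)^*$, $a_\ell\in\cO(\fC)$ and a weight $\kappa:\Z_p^*\to\cO(\fC)^*$, equal to $t\mapsto t^{k-2}$ in weight $k$. Fix an integer $a$ such that $\kappa$ reduces to $\omega^{2a}$, and a square root $e$ of $\eps(p)$. For even $k$ put $e_k=(-1)^{a+1-k/2}e$.

A point $x$ has \emph{even arithmetic weight} $k$ if it has characteristic $0$ and $\kappa_x(t)=t^{k-2}\psi(t)$, with $k\geq2$ even and $\psi$ of finite order. Let $S$ be the set of points of even arithmetic weight which
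\begin{itemize}
\item[$\bullet$] are critical (cf.\ \S\ref{notation}; this forces $v_p(\alpha(x))\geq k-1$), or
\item[$\bullet$] satisfy $\psi=1$ and $\alpha(x)=e_kp^{k/2-1}$.
\end{itemize}
The slope is bounded on an affinoid, so $S$ is discrete. Let $Z$ be the set of non-critical points $f_\alpha\in\fC$ which are refinements of a normalized eigenform $f$ of level $N$ and weight $\geq2$. It is Zariski-dense, and it is disjoint from $S$ by Deligne's bound.

If $f$ has weight $k$, if $D$ is a divisor of degree $0$ on $\PP(\Q)$ and if $b\in\Z$ is prime to $p$, put
\[\Omega_f(D,b)=\int_D\bigl(f(z)+e_kp^{k/2}f(pz)\bigr)\,(1-pb^2z^2)^{k/2-1}\,dz .\]

\begin{theo}\label{principal}
Put $X=\fC-S$. There exist pairs $(D^+,b^+)$, $(D^-,b^-)$ and a distribution $\mu$ on $\Z_p^*$ with values in $\cO(X)$, with the following properties.

$(1)$ The periods $\Omega_f^\pm=\Omega_f(D^\pm,b^\pm)$ are non-zero for every eigenform $f$ of level $N$, character $\eps$ and weight $\geq 2$ belonging to $\m$.

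$(2)$ Let $f_\alpha\in Z$ have weight $k$, and let $\mu_{f_\alpha}$ be its $p$-adic $L$-function relative to the periods $\Omega_f^\pm$. Then
\[\mathrm{Ev}_{f_\alpha}(\mu)=\Bigl(1-\frac{e_kp^{k/2-1}}{\alpha}\Bigr)^{-1}\mu_{f_\alpha}.\]

$(3)$ At every point $x\in X$, of characteristic $0$ or $p$, the overconvergent eigensymbols of each sign form a line, and the part of $\mathrm{Ev}_x(\mu)$ of that sign is the distribution attached to a generator of this line.

$(4)$ If $x\in S$, then $(\kappa(1+p)-\kappa_x(1+p))\,\mu$ extends analytically to a neighbourhood of $x$.
\end{theo}

Thus, if $\chi$ has conductor $p^n>1$ and Gauss sum $G(\chi)$, if $0\leq j\leq k-2$ and $\pm1=\chi(-1)(-1)^j$, the value at $f_\alpha$ of $\int_{\Z_p^*}\chi(y)y^j\mu$ is the algebraic number
\[\Bigl(1-\frac{e_kp^{k/2-1}}{\alpha}\Bigr)^{-1}\frac{p^{n(j+1)}\,j!}{\alpha^n\,G(\chi^{-1})}\cdot\frac{L(f,\chi^{-1},j+1)}{(-2\pi i)^{j+1}\,\Omega_f^\pm}.\]

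\begin{remark}
(1) The earlier constructions treat the periods in the following ways.

$\bullet$ On Hida families, multiplicity one modulo $p$ makes the module of ordinary modular symbols free. This gives a global function whose $p$-adic periods are units (Kitagawa \cite{Ki}, Emerton--Pollack--Weston \cite{EPW}). It is the model for our theorem, whose content lies in positive slope.

$\bullet$ Stevens and Bella\"iche \cite{Be}, with modular symbols, and Wang \cite{Wa} and Benois--B\"uy\"ukboduk \cite{BB}, with Kato's Euler system, work near a classical point and obtain unspecified constants.

$\bullet$ Panchishkin \cite{Pa} obtains exact algebraic values by the Rankin--Selberg method, but on a Coleman family over a small disc of weights.

$\bullet$ Emerton \cite{Em1} and Hansen \cite{Ha} obtain global objects with values in a coherent sheaf or a line bundle. The zeta elements of Nakamura \cite{Na} and Colmez--Wang \cite{CW} exist over deformation rings, but the passage to a $p$-adic $L$-function brings in the line bundle of crystalline periods.

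Dividing by an arbitrary section of such a bundle gives a function with poles at unknown places. Theorem \ref{principal} provides a section whose zeros lie in $S$ and whose values at classical points can be computed.

(2) Our strategy is to integrate an eigensymbol against a power of the anisotropic form $Y^2-pX^2$. This $p$-adic Poisson transform takes values in the eigenspace of completed cohomology for a character of the normalizer of a non-split torus. Modulo $\m$, that eigenspace is a line, whatever the weight and the slope. A cycle which is non-zero on this line is therefore non-zero on every such transform.

$\bullet$ Integrals of families of modular symbols against powers of a quadratic form go back to Stevens \cite{St} and Bertolini--Darmon \cite{BD}.

$\bullet$ The multiplicities modulo $p$ of the characters of a torus were studied by Morra \cite{Mo}. We need the action of the normalizer as well, and give a direct proof.

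$\bullet$ The use of an involution to split a space of dimension two into two lines, uniformly in a family, was suggested by the local sign decomposition of Burungale--Kobayashi--Nakamura--Ota \cite{BKNO} in Galois cohomology.

$\bullet$ The deep input is Emerton's local-global compatibility modulo $p$ \cite{Em2}.

(3) The periods $\Omega_f^\pm$ do not depend on the refinement. They are canonical up to $p$-adic units, and they respect congruences between forms of arbitrary slopes (Corollary \ref{congr}).

(4) The conclusion is stronger than Wang's, but so are the hypotheses: we do not treat odd weights or the representations excluded by (H). Nor do we decide whether the sheaf of modular symbols is trivial across $S$ (cf.\ Remark \ref{final}).
\end{remark}

The plan is as follows. Two chapters are preparatory: \S2 contains the local results and \S3 the choice of $(D^\pm,b^\pm)$. In \S4 we construct the normalized family of eigensymbols. In \S5 we compute it at classical points and deduce the theorem.

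\subsection{Notation}\label{notation}
We fix embeddings of $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$, and work over the ring of integers of a finite extension of $\Q_p$ over which $\eps$, $e$ and $\m$ are defined.

\subsubsection*{The eigencurve}
The curve $\fC$ is covered by affinoids whose rings $A$ are reduced, noetherian, Jacobson Banach--Tate algebras. By a point $x$ we mean a maximal ideal of such a ring. Its residue field $E_x$ is a local field. Let $\kappa^{1/2}$ be the square root of $\kappa$ which reduces to $\omega^a$. We extend it to characters $\delta$ and $\eta$ of $\Q_p^*$ by
\[\delta(p)=\alpha e^{-1},\qquad \eta(p)=e^{-1}.\]
The reduction $\bar\eta$ of $\eta_x$ does not depend on $x$. The function $\tau=\delta(\exp p)-1$ is topologically nilpotent, and is non-zero at the points of characteristic $p$.

\subsubsection*{Groups}
Put $G=\GL_2(\Q_p)$, $g^*=\det(g)g^{-1}$ and $\iota=\mat{-1}001$. Let $\Gamma$ be the group of matrices in $\GL_2(\Z[1/p])$ of positive determinant which are upper triangular modulo $N$. For a matrix $\gamma$ which is upper triangular modulo $N$, we write $\eps(\gamma)$ for the value of $\eps$ at its upper left entry.

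Put $Q(X,Y)=Y^2-pX^2$, a function on column vectors, and
\[\bT=\{g\in G:\ Q\circ g=\det(g)\,Q\}\cong\Q_p(\sqrt p)^*,\qquad \bN=\bT\rtimes\langle\iota\rangle .\]
The group $\bT/\Q_p^*\cong\Z_p\times\Z/2$ acts simply transitively on $\PP(\Q_p)$, and $\iota$ acts on it by inversion. Let $\xi$ be the character of $\bN$ equal to $\eta\circ\det$ on $\bT$ and to $1$ on $\iota$, and $\bar\xi$ its reduction.

\subsubsection*{Functions}
For $\varrho>1$, let $\cA^\varrho(A)$ be the Banach algebra of functions $\sum c_n\binom yn$ on $\Z_p$ with $c_n\in A$ and $|c_n|\varrho^n\to0$. Put $\cA(A)=\bigcup_{\varrho>1}\cA^\varrho(A)$. A distribution is a linear form on $\cA(A)$ continuous on each $\cA^\varrho(A)$. Over a field of characteristic $0$, $\cA$ is the space of locally analytic functions. Over a field of characteristic $p$, the $\binom yn$ with $n<p^m$ span the functions which are constant modulo $p^m$. So $\cA$ is then the space of $\phi$ such that $v(\phi(y)-\phi(y'))\geq c\,p^{v_p(y-y')}-C$ for some $c,C>0$, and the locally constant functions are dense in it.

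For $\gamma=\mat{a_0}{b_0}{c_0}{d_0}\in\mathbf M_2(\Z_p)\cap G$ with $a_0\in\Z_p^*$ and $p\mid c_0$, put
\[(\gamma*\phi)(y)=\kappa(a_0-c_0y)\,\phi\Bigl(\frac{d_0y-b_0}{a_0-c_0y}\Bigr).\]
If $\varrho$ is close to $1$, this is a continuous action on $\cA^\varrho(A)$, and the matrices $\beta_j=\mat1j0p$ increase the radius $\varrho$ and act compactly \cite[\S3]{JN}.

If $P\in\Z_p[y]$, then $\delta(1+pP)\in\cA(A)$. Indeed, it equals $\sum\tau^n\binom hn$ with $h=p^{-1}\log(1+pP)$. For some $c,C>0$, the coefficient of $y^l$ in $\binom hn$ has valuation $\geq cl-Cn$. The same bound holds for its $l$-th Mahler coefficient, which is also integral. For $\varrho$ close to $1$ the norm of $\binom hn$ is therefore at most $\varrho^{Cn/c}$, and the series converges.

\subsubsection*{Modular symbols}
Let $\Delta$ be the group of divisors of degree $0$ on $\PP(\Q)$. It is finitely generated over any subgroup of finite index of $\SL_2(\Z)$. On $\Delta\otimes\cA$, put $\gamma(D\otimes\phi)=\eps(\gamma)\,\gamma D\otimes\gamma*\phi$ and
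\[U_p=\sum_{j=0}^{p-1}\beta_j,\qquad T_\ell=\sum_{j=0}^{\ell-1}\mat1j0\ell+\mat\ell001,\]
the last term being omitted if $\ell\mid N$. The space $\Symb^\pm[x]$ of \emph{eigensymbols} at $x$ consists of the linear forms $\Phi$ on $\Delta\otimes\cA(E_x)$, continuous in $\phi$, which kill the images of
\begin{equation}\label{relations}
\gamma-1\ \ (\gamma\in\Gamma_0(Np)),\qquad \iota\mp1,\qquad T_\ell-a_\ell,\qquad U_p-\alpha .
\end{equation}
Because of the last relation, one may replace $\cA$ by $\cA^\varrho$. The distribution attached to $\Phi$ is the restriction to $\Z_p^*$ of $\phi\mapsto\Phi((\{\infty\}-\{0\})\otimes\phi)$. A point of even arithmetic weight $k$ is \emph{critical} if some non-zero eigensymbol kills the locally polynomial functions of degree $\leq k-2$.

A cusp form $f$ of weight $k$ has a classical symbol $D\otimes P\mapsto\int_Df(z)P(z)\,dz$, where $\deg P\leq k-2$. Stevens' control theorem \cite{PS1} says that, in slope $<k-1$, restriction to such polynomials identifies eigensymbols with classical eigensymbols. For $f_\alpha\in Z$, the distribution $\mu_{f_\alpha}$ is the sum over both signs of the distributions attached to the eigensymbols lifting the $\pm$-part of the classical symbol of $f_\alpha$, divided by $\Omega_f^\pm$. See \cite{MTT,PS1}, and \cite{PS2} in slope $k-1$.

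\section{Representations of $\GL_2(\Q_p)$ and a non-split torus}

\subsection{Multiplicity one modulo $p$}

\begin{prop}\label{local}
Let $\pi$ be a smooth $\Fb$-representation of $G$ with central character $\bar\eta^2$. Suppose that $\pi$ is supersingular, or that its semisimplification is $\Ind(\chi_1\otimes\chi_2\omega)\oplus\Ind(\chi_2\otimes\chi_1\omega)$. Then the $\bar\xi$-eigenspace of $\bN$ in $\pi$ has dimension at most $1$.
\end{prop}

\begin{proof}
Consider first the second case. As $\bT$ is transitive on $\PP(\Q_p)$, its $\bar\eta\circ\det$-eigenspace in each principal series is a line, on which evaluation at $1$ is injective. So $\iota$ acts on the two lines by $\chi_1(-1)$ and $\chi_2(-1)$. These signs are opposite, because $\chi_1\chi_2\omega=\bar\eta^2$.

Now let $\pi$ be supersingular. After twisting, its central character is trivial, and it is enough to show that each eigenvalue of $\iota$ occurs at most once in $\pi^{\bT}$. By \cite{BL,Br} there is an exact sequence
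\[0\to V\xrightarrow{\ T\ }V\to\pi\to0,\]
where $V$ is compactly induced from a twist $\sigma$ of $\Sym^r\Fb^2$, with $0\leq r\leq p-1$. Here $r$ is even. Write $V=\bigoplus\sigma_v$, the sum being over the vertices of the tree. For neighbours $v,v'$, let $U_{v,v'}$ be the unipotent subgroup of the copy of $\GL_2(\mathbb F_p)$ at $v$ which fixes $v'$. The operator $T$ is the sum of maps of rank one
\[\sigma_v\twoheadrightarrow(\sigma_v)_{U_{v,v'}}\cong(\sigma_{v'})^{U_{v',v}}\subset\sigma_{v'}.\]
If $U$, $U'$ are unipotent subgroups of order $p$, the map $\sigma^U\to\sigma_{U'}$ is bijective when $U\neq U'$. It is zero when $U=U'$ and $r>0$.

The group $\bar\bT=\bT/\Q_p^*$ stabilizes an edge. It is transitive on the $2p^n$ vertices at distance $n$ from this edge, with stabilizer $\bT_n=p^n\Z_p$. At such a vertex $v$, the group $\bT_n$ permutes the $p$ outer neighbours transitively, so it acts on $\sigma_v$ through the unipotent group $U$ fixing the inner neighbour. Write accordingly $V=\bigoplus_{n\geq0}V_n$ and $T=T^++T^-$, where $T^+V_n\subset V_{n+1}$ and $T^-V_n\subset V_{\max(n-1,0)}$. Shapiro's lemma gives
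\[\rH^0(\bar\bT,V_n)=\sigma^U,\qquad \rH^1(\bar\bT,V_n)=\rH^1(\bT_n,\sigma)\cong\sigma_U .\]
Both spaces are lines.

On $\rH^0$, the operator $T^+$ maps the $n$-th line onto the next one. So the cokernel of $T$ on $\rH^0(\bar\bT,V)$ is a quotient of $\rH^0(\bar\bT,V_0)$.

On $\rH^1$, the operator $T^+$ is restriction from $\bT_n$ to $\bT_{n+1}$, followed by a map of coefficients with image $\sigma^U$. The first map is zero if $r=0$, and the second is zero if $r>0$. For $n\geq1$, the operator $T^-$ is a map of coefficients followed by corestriction, and corestriction is the natural projection on coinvariants. It is thus a composite $\sigma_U\cong\sigma^{U'}\to\sigma_U$ with $U'\neq U$, which is bijective. So the kernel of $T$ on $\rH^1(\bar\bT,V)$ injects into $\rH^1(\bar\bT,V_0)$.

The space $\pi^\bT$ is an extension of this kernel by the above cokernel. The element $\iota$ fixes both ends of the edge. It acts on $\sigma^U$ and $\sigma_U$ by the same sign, since $r$ is even, and it inverts $\bT_0$. Its signs on $\rH^0(\bar\bT,V_0)$ and $\rH^1(\bar\bT,V_0)$ are therefore opposite.
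\end{proof}

\subsection{The toric vector of the principal series}
For $x\in\fC$, let $I_x$ be the space of functions $\phi:\Q_p^2-\{0\}\to E_x$ such that $\phi(tv)=\delta(t)^2\phi(v)$, and such that $\phi(y,1)$ and $\phi(1,py)$ belong to $\cA(E_x)$. The group $G$ acts continuously on it by
\[g\phi=\alpha^{-v_p(\det g)}\,\phi\circ g^* .\]
We identify $\cA(E_x)$ with the functions supported on $\Z_p\subset\PP(\Q_p)$. On them, the Iwahori subgroup acts by $*$. The vector
\[\phi_0=\delta\circ Q\in I_x\]
is an eigenvector of $\bN$ with character $\xi$.

\begin{prop}\label{cyclic}
Let $\nu$ be a continuous linear form on $I_x$ which kills $g\phi_0$ for all $g\in G$.

$(1)$ If $x$ does not have even arithmetic weight, then $\nu=0$.

$(2)$ Let $x$ have even arithmetic weight $k$. If $\kappa_x(t)=t^{k-2}$, suppose that $\alpha\neq e_kp^{k/2-1}$ and $\alpha^2\neq\eps(p)p^k$. Then $\nu$ kills the locally polynomial functions of degree $\leq k-2$.
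\end{prop}

\begin{proof}
\emph{$(1)$ in characteristic $0$.} We may assume that $\sqrt p\in E_x$. Put $w=Y+\sqrt pX$, $w'=Y-\sqrt pX$ and $u=w/w'$, and let $s$ be the derivative of $\delta$ at $1$. By hypothesis $s\notin\N=\{0,1,\dots\}$. The operator $\partial=w\,\partial/\partial w'$ comes from the Lie algebra of $G$, and $\partial(u^n\phi_0)=(s-n)u^{n+1}\phi_0$. Hence
\begin{equation}\label{raise}
\partial^n\phi_0=s(s-1)\cdots(s-n+1)\,u^n\phi_0 ,
\end{equation}
and $\nu(u^n\phi_0)=0$ for all $n\in\N$. Now $u$ identifies $\PP(\Q_p)$ with the group of elements of norm $1$ in $\Q_p(\sqrt p)$, which is $\{\pm1\}\times\Z_p$. The Fourier transform of the distribution $\phi_0\nu$ on this group is an analytic function on two open discs. It vanishes at the characters $u^n$, which accumulate in each disc. So $\nu=0$.

\emph{$(1)$ in characteristic $p$.} Let $R\in p\mathbf M_2(\Z_p)$. As $v_p(Q(v))\leq1$ for primitive $v$, we can write
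\[Q(v+p^{n+1}Rv)=Q(v)\exp(p^{n+1}h_{R,n}(v)).\]
The functions $h_{R,n}:\PP(\Q_p)\to\Z_p$ are uniformly Lipschitz, and converge uniformly to a function $h_R$ which is linear in $R$. The hypothesis gives
\[0=\nu\bigl(\phi_0\,(1+\tau^{p^n})^{h_{R,n}}\bigr)=\sum_{j\geq0}c_{j,n}\tau^{jp^n},\qquad c_{j,n}=\nu\Bigl(\phi_0\binom{h_{R,n}}j\Bigr).\]
The function $\binom{h_{R,n}}j$ has values in $\mathbb F_p$ and, in each of the two charts, is constant modulo a power of $p$ of size $O(j+1)$. So $|c_{j,n}|\leq C^{j+1}$ with $C$ independent of $n$. For fixed $j$ and large $n$, we have $c_{j,n}=c_j:=\nu(\phi_0\binom{h_R}j)$. If some $c_j$ were non-zero, the first such term would dominate the series for large $n$, since $0<|\tau|<1$. Hence all $c_j$ vanish.

Choose $R_1,R_2$ such that $h_1=h_{R_1}$ and $h_2=h_{R_2}$ are $pY^2/Q$ and $pXY/Q$. Apply the above to $R_1+mR_2$, for $m\in\N$. The formal series $\sum\nu(\phi_0\binom{h_1}i\binom{h_2}j)T_1^iT_2^j$ then vanishes on each of the curves $1+T_2=(1+T_1)^m$, so it is zero. As $h_1$ and $h_2$ separate the points of $\PP(\Q_p)$, the form $\nu$ kills $\phi_0$ times any locally constant function. These functions are dense in $I_x$.

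$(2)$ Put $s=k/2-1$ and write $\delta(t)=t^s\delta_0(t)$, with $\delta_0$ smooth. The locally polynomial functions form a representation $\Sym^{k-2}\otimes I^{\rm sm}$, where $I^{\rm sm}$ consists of the locally constant functions homogeneous of character $\delta_0^2$. Its subrepresentations are the $\Sym^{k-2}\otimes J$, with $J$ a subrepresentation of $I^{\rm sm}$, and $\phi_0=Q^s\otimes(\delta_0\circ Q)$. We must show that $\delta_0\circ Q$ generates $I^{\rm sm}$.

The smooth principal series $I^{\rm sm}$ is irreducible unless $\delta_0^2=|\cdot|^{-2}$ or $\delta_0^2=1$. In both cases $\kappa_x(t)=t^{k-2}$. The first gives $\alpha^2=\eps(p)p^k$, which is excluded. In the second, the constants are the only proper non-zero subrepresentation. The values of $Q$ are the squares and $-p$ times the squares, and
\begin{equation}\label{delta0}
\delta_0(-p)=\alpha/(e_kp^s)\qquad\text{whenever }\kappa_x(t)=t^{k-2}.
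\end{equation}
This is not $1$, so $\delta_0\circ Q$ is not constant.
\end{proof}

\section{Completed cohomology and the choice of the cycles}

Let $E$ be a local field, or the discrete field $\Fb$. Consider the functions $F:\Delta\times G\to E$, additive in the first variable and continuous in the second, with the action $(F|\gamma)(D,g)=\eps(\gamma)F(\gamma D,\gamma g)$. Let $H^\pm(E)$ be the space of those which are fixed by $\Gamma$ and satisfy $F|\iota=\pm F$. The operators $T_\ell$ act on it, and commute with the action of $G$ by right translation.

We have $G=\Gamma\cdot\GL_2(\Z_p)$, and $\Delta$ is finitely generated over $\Gamma_0(N)$. So each $F$ is bounded, and $H^\pm(\Fb)$ is a smooth representation. By \cite[Proposition 4.2]{AS}, $H^\pm(\Fb)$ lies in the compactly supported cohomology of the tower of modular curves of tame level $\Gamma_1(N)$, in an eigenspace of complex conjugation.

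\subsection{Local-global compatibility}
Let $\rH^1$ be the inductive limit, over all levels, of the cohomology of the modular curves with coefficients in $\Fb$. We use the following result of Emerton \cite[Theorem 1.2.6]{Em2}. The factors at $\ell\neq p$ are those of \cite{EH}.

\begin{theo}[Emerton]\label{emerton}
Let $\bar r:\mathcal G_\Q\to\GL_2(\Fb)$ be irreducible and modular. Suppose that $\bar r|_{\mathcal G_{\Q_p}}$ is not a twist of $\mat1*01$ or of $\mat1*0\omega$. Then
\[\mathrm{Hom}_{\mathcal G_\Q}(\bar r,\rH^1)\cong\pi_p\otimes{\bigotimes_{\ell\neq p}}'\pi_\ell .\]
Here $\pi_p$ is attached to $\bar r|_{\mathcal G_{\Q_p}}$ by the local Langlands correspondence modulo $p$. Each $\pi_\ell$ has a central character, an irreducible generic socle, and no other generic constituent.
\end{theo}

The theorem applies to $\bar\rho$ and to its twists, so normalizations play no role. Indeed, (H) excludes the second shape. The first is excluded because $\det\bar\rho$ is an odd power of $\omega$ on inertia. Under (H), the representation $\pi_p$ has a central character and is of one of the two kinds in Proposition \ref{local}.

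\begin{prop}\label{line}
The space $L^\pm$ of $F\in H^\pm(\Fb)$ such that $F|T_\ell=\bar a_\ell F$ for all $\ell\neq p$, and $gF=\bar\xi(g)F$ for all $g\in\bN$, has dimension at most $1$.
\end{prop}

\begin{proof}
As $\bar\rho$ is irreducible, $L^\pm$ injects into $\rH^1$. The eigenspace of the Hecke operators away from $Np$ which contains it is isotypic under $\mathcal G_\Q$, by the Eichler--Shimura relation and \cite{BLR}. Complex conjugation has eigenvalues $1$ and $-1$ on $\bar\rho$. So $L^\pm$ embeds in $\pi_p\otimes\bigotimes'\pi_\ell$, inside a tensor product of local eigenspaces. The one at $p$ has dimension $\leq1$ by Proposition \ref{local}.

For $\ell\neq p$, the kernel of the Kirillov model of $\pi_\ell$ consists of vectors fixed by $\mat1{\Q_\ell}01$, and hence by $\SL_2(\Q_\ell)$. It is zero, since the socle is generic. A vector of the local eigenspace is fixed by $\mat1{\Z_\ell}01$ and transforms by a given character under the diagonal torus of $\GL_2(\Z_\ell)$. Its Kirillov function is thus supported in $\Z_\ell$ and determined by its values at the $\ell^n$, $n\geq0$. The eigenvalue of $T_\ell$ determines these recursively from the value at $1$.
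\end{proof}

\subsection{The cycles}
Suppose that $F$ spans $L^\pm$ and that $F(D,g)\neq0$. By strong approximation and smoothness, we may take $g=\mat100b$ with $b\in\Z$ prime to $p$. As $\iota$ commutes with $g$ and $\bar\xi(\iota)=1$, we have $F(\iota D,g)=\pm F(D,g)$. Put $D^\pm=D\pm\iota D$ and $b^\pm=b$. Then $\iota D^\pm=\pm D^\pm$, and the linear form
\[\lambda^\pm(F)=F\bigl(D^\pm,\mat100{b^\pm}\bigr)\]
is injective on $L^\pm$. We fix pairs $(D^\pm,b^\pm)$ with these two properties. (They exist trivially if $L^\pm=0$.)

Let $x\in\fC$ and let $E$ be a finite extension of $E_x$, with uniformizer $\varpi$. We say that $F\in H^\pm(E)$ is \emph{of type $x$} if $F|T_\ell=a_\ell(x)F$ for all $\ell\neq p$, and $gF=\xi_x(g)F$ for all $g\in\bN$. Note that $\alpha(x)$ does not enter this definition.

\begin{prop}\label{norm}
$(1)$ If $F$ is of type $x$, then $\sup|F|=|\lambda^\pm(F)|$.

$(2)$ Let $F,F'\in H^\pm(E)$ be of types $x,x'$, with $\lambda^\pm(F)=\lambda^\pm(F')=1$. If $\kappa_x\equiv\kappa_{x'}$ and $a_\ell(x)\equiv a_\ell(x')$ modulo $\varpi^m$ for all $\ell\neq p$, then $F\equiv F'$ modulo $\varpi^m$.
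\end{prop}

\begin{proof}
(1) We may assume that $\sup|F|=1$. The reduction of $F$ is then a non-zero element of $L^\pm$, so $\lambda^\pm(F)$ is a unit.

(2) Otherwise $F-F'=\varpi^jF''$, with $j<m$ and $\sup|F''|=1$. The congruences show that the reduction of $F''$ lies in $L^\pm$. This contradicts $\lambda^\pm(F'')=0$.
\end{proof}

\section{Construction of the family of eigensymbols on the eigencurve}

\subsection{The Poisson transform}

\begin{lemma}\label{extend}
Each $\Phi\in\Symb^\pm[x]$ extends uniquely to a linear form on $\Delta\otimes I_x$, continuous in the second variable, such that
\[\Phi(D\otimes\phi)=\eps(\gamma)\,\Phi(\gamma D\otimes\gamma\phi)\qquad(\gamma\in\Gamma).\]
The extension has the same eigenvalues under $\iota$ and the $T_\ell$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is transitive on the balls of $\PP(\Q_p)$, and the stabilizer of $\Z_p$ is $p^\Z\Gamma_0(Np)$. The scalar $p$ acts on $I_x$ by $\eps(p)^{-1}$. So the formula defines $\Phi$ unambiguously on the functions supported in a given ball $\gamma^{-1}\Z_p$. We have $\Z_p=\coprod\beta_j^{-1}\Z_p$, and $\beta_j\phi=\alpha^{-1}\beta_j*\phi$ if $\phi$ is supported in $\beta_j^{-1}\Z_p$. The relation $U_p=\alpha$ therefore says that the definition is compatible with the subdivision of balls. The last assertion follows from uniqueness.
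\end{proof}

The \emph{Poisson transform} of $\Phi$ is
\[F_\Phi(D,g)=\Phi(D\otimes g\phi_0).\]
It belongs to $H^\pm(E_x)$ and is of type $x$.

\begin{prop}\label{injective}
If $x\notin S$, the linear form $\Phi\mapsto\lambda^\pm(F_\Phi)$ is injective on $\Symb^\pm[x]$.
\end{prop}

\begin{proof}
Suppose that $\Phi\neq0$ and $\lambda^\pm(F_\Phi)=0$. Then $F_\Phi=0$ by Proposition \ref{norm}, so Proposition \ref{cyclic} applies to each $\nu=\Phi(D\otimes\cdot)$. By its first part, $x$ has even arithmetic weight $k$. As $x\notin S$, the symbol $\Phi$ does not kill the locally polynomial functions. By the second part, $\kappa_x(t)=t^{k-2}$ and $\alpha^2=\eps(p)p^k$.

The restriction of $\Phi$ to polynomials is then a classical eigensymbol of level $\Gamma_0(Np)$. It is non-zero, since it determines $\Phi$ on locally polynomial functions, and cuspidal, since $\bar\rho$ is irreducible. The complex absolute value of $\alpha$ is thus $p^{(k-1)/2}$ or $p^{k/2-1}$, a contradiction.
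\end{proof}

To express this linear form without extending $\Phi$, choose integers $m,n$ with $pm-Nn=1$ and put $W=\mat{pm}{n}{Np}{p}$. This element of $\Gamma$ has determinant $p$ and exchanges $\Z_p$ with its complement in $\PP(\Q_p)$, and $\eps(W)=1$. Put $Q_b=Y^2-pb^2X^2$, so that $\mat100b\phi_0=\delta\circ Q_b$. Splitting this function into two parts, we obtain
\begin{equation}\label{sigma}
\begin{split}
F_\Phi\bigl(D,\mat100b\bigr)&=\Phi(\sigma(D,b)),\\
\sigma(D,b)&=D\otimes\delta(Q_b(y,1))+\alpha^{-1}\,WD\otimes\delta\bigl(Q_b(W^*(y,1))\bigr).
\end{split}
\end{equation}
Here $W^*(y,1)=(py-n,\,pm-Npy)$. So the two arguments of $\delta$ have the form
\begin{equation}\label{squares}
1+pP_1(y)\qquad\text{and}\qquad -pb^2n^2(1+pP_2(y)),\qquad P_1,P_2\in\Z_p[y].
\end{equation}
In particular, $\sigma^\pm=\sigma(D^\pm,b^\pm)$ is defined in $\Delta\otimes\cA(A)$ for every affinoid of $\fC$ with ring $A$.

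\subsection{Freeness}
Let $A$ be the ring of such an affinoid, and let $\varrho$ be close to $1$. Let $M^\pm$ be the quotient of the $A$-module $\Delta\otimes\cA^\varrho(A)$ by the images of the operators (\ref{relations}).

\begin{lemma}\label{finite}
The $A$-module $M^\pm$ is finitely generated, and the maps $\phi\mapsto D\otimes\phi$ into it are continuous. The dual of its fibre at $x$ is $\Symb^\pm[x]$, and this space is non-zero for every $x\in\fC$.
\end{lemma}

\begin{proof}
A finite system of generators of $\Delta$ over $\Gamma_0(Np)$ gives a surjection $\cA^\varrho(A)^d\to M^\pm$, and $\alpha^{-1}U_p$ lifts to a compact endomorphism $K$ of $\cA^\varrho(A)^d$. Write $K=K_0+K_1$, with $K_0$ factoring through a finite free module and $\|K_1\|<1$. Modulo the image of $1-K$, any $v$ is congruent to $K_0(1-K_1)^{-1}v$. This proves the first two assertions, and the description of the fibres follows.

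The set of $x$ with $\Symb^\pm[x]\neq0$ is therefore Zariski-closed in $\fC$. By the control theorem it contains the points of $Z$ of slope $<k-1$, which are Zariski-dense.
\end{proof}

\begin{theo}\label{free}
$(1)$ If the affinoid does not meet $S$, then $M^\pm$ is free with basis $\sigma^\pm$.

$(2)$ If it is a small neighbourhood of $x\in S$, then $\kappa(1+p)-\kappa_x(1+p)$ kills $M^\pm/A\sigma^\pm$.
\end{theo}

\begin{proof}
(1) By Proposition \ref{injective} and (\ref{sigma}), $\sigma^\pm$ generates every fibre, so it generates $M^\pm$. All the fibres are non-zero, so its annihilator lies in every maximal ideal. It is zero, as $A$ is reduced and Jacobson.

(2) Enlarge the coefficient field to $E=E_x(\sqrt p)$. We may assume that $A$ is an affinoid $E$-algebra and that $x$ is its only point in $S$. The module $M^\pm/A\sigma^\pm$ is supported at $x$, so it is a module over a local artinian quotient $B$ of $A$. Its $E$-dual $\mathcal Y$ is the $B$-module of $E$-linear forms $\Phi$ on $\Delta\otimes\cA(B)$ which kill the images of (\ref{relations}) and $B\sigma^\pm$.

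The definition of $I_x$ and Lemma \ref{extend} hold without change for functions with values in $B$. We obtain a map $\Phi\mapsto F_\Phi$ from $\mathcal Y$ to $H^\pm(E)$. It carries the action of $a_\ell\in B$ to that of $T_\ell$, and the action of $\xi(g)\in B$ to that of $g\in\bN$. Its image is a finite-dimensional space, killed by $\lambda^\pm$. If the image were non-zero, it would contain a common eigenvector of these commuting operators. That vector would be of type $x$, contrary to Proposition \ref{norm}.

So every $\Phi\in\mathcal Y$ kills $\Delta\otimes Bg\phi_0$ for all $g\in G$. Now use (\ref{raise}), with $s\in B$ and $s(x)\in\N$. The product $s(s-1)\cdots(s-n+1)$ is a unit, or a unit times $s-s(x)$. Hence $(s-s(x))\Phi$ kills all the $\Delta\otimes Bu^n\phi_0$, and it is zero by the Fourier argument of Proposition \ref{cyclic}. Finally, $s-s(x)$ and $\kappa(1+p)-\kappa_x(1+p)$ generate the same ideal of $B$.
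\end{proof}

For $x\in X$, the space $\Symb^\pm[x]$ is thus a line. We denote by $\Phi_x^\pm$ its generator such that $\Phi_x^\pm(\sigma^\pm)=1$.

\section{The two-variable $p$-adic $L$-function}

\subsection{Periods}
Let $x=f_\alpha\in Z$ have weight $k$, and put $s=k/2-1$ and $c=e_kp^s$. We view polynomials as homogeneous of degree $k-2$, and put $(\psi|\gamma)(D\otimes P)=\eps(\gamma)\psi(\gamma D\otimes P\circ\gamma^*)$ for a classical symbol $\psi$. When $\det\gamma>0$, this corresponds to the action
\[f|\gamma=\eps(\gamma)\det(\gamma)^{k-1}(c_0z+d_0)^{-k}f(\gamma z),\qquad \gamma=\mat{a_0}{b_0}{c_0}{d_0}.\]
The $\pm$-part of the symbol of $f$ can be written $\omega_f^\pm\psi$, where $\omega_f^\pm\in\mathbb C^*$ and $\psi$ has algebraic values. Put $V=\mat p001$, so that $f|V=\eps(p)p^{k-1}f(pz)$. The $\pm$-part of the symbol of $f_\alpha$ is $\omega_f^\pm\psi_\alpha$, with $\psi_\alpha=\psi-\alpha^{-1}\psi|V$.

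The point $x$ is not critical, and the classical eigenspace of sign $\pm$ for the full Hecke algebra is a line. So there is a unique $\Phi\in\Symb^\pm[x]$ which lifts $\psi_\alpha$.

\begin{prop}\label{period}
If $\iota D=\pm D$ and $b$ is prime to $p$, then
\[\Phi(\sigma(D,b))=\Bigl(1-\frac c\alpha\Bigr)\frac{\Omega_f(D,b)}{\omega_f^\pm}.\]
\end{prop}

\begin{proof}
Write $\delta(t)=t^s\delta_0(t)$. On $\Z_p^*$ the character $\delta_0$ has order at most $2$, and $\delta_0(-p)=\alpha/c$ by (\ref{delta0}). So (\ref{sigma}) and (\ref{squares}) give
\[\Phi(\sigma(D,b))=(\psi_\alpha+c^{-1}\psi_\alpha|W)(D\otimes Q_b^s).\]
We have $W\in\Gamma_0(N)V$ and $VW\in p\,\Gamma_0(N)$. Hence $\psi|W=\psi|V$ and $\psi|VW=\eps(p)p^{k-2}\psi=c^2\psi$. It follows that
\[\psi_\alpha+c^{-1}\psi_\alpha|W=\psi-\alpha^{-1}\psi|V+c^{-1}\psi|V-\frac c\alpha\,\psi=\Bigl(1-\frac c\alpha\Bigr)(\psi+c^{-1}\psi|V).\]
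Now $f+c^{-1}f|V=f(z)+e_kp^{k/2}f(pz)$. Only the $\pm$-part of its symbol contributes to the value at $D\otimes Q_b^s$, because $\iota D=\pm D$ and $Q_b\circ\iota^*=Q_b$.
\end{proof}

Take $(D,b)=(D^\pm,b^\pm)$. The left-hand side is non-zero by Proposition \ref{injective}. Hence $\Omega_f^\pm\neq0$, and
\begin{equation}\label{lift}
\Phi_x^\pm=\Bigl(1-\frac c\alpha\Bigr)^{-1}\frac{\omega_f^\pm}{\Omega_f^\pm}\,\Phi .
\end{equation}
Every eigenform of level $N$ belonging to $\m$ has a refinement of slope $\leq(k-1)/2$, which lies in $Z$. This proves part (1) of Theorem \ref{principal}.

\begin{coro}\label{congr}
Suppose that $\iota D=\pm D$ and that $b$ is prime to $p$. Let $f,f'$ be eigenforms of level $N$ and character $\eps$ belonging to $\m$, of weights $k,k'\geq2$.

$(1)$ The number $\Omega_f(D,b)/\Omega_f^\pm$ is algebraic and $p$-integral.

$(2)$ Let $\mathfrak a$ be a principal ideal of $\overline\Z_p$. Suppose that, modulo $\mathfrak a$, we have $a_\ell(f)\equiv a_\ell(f')$ for all $\ell\neq p$ and $t^k\equiv t^{k'}$ for all $t\in\Z_p^*$. Then $\Omega_f(D,b)/\Omega_f^\pm\equiv\Omega_{f'}(D,b)/\Omega_{f'}^\pm$ modulo $\mathfrak a$.
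\end{coro}

\begin{proof}
By Proposition \ref{period}, the ratio is the value at $(D,\mat100b)$ of the Poisson transform of $\Phi_x^\pm$, for any refinement $x\in Z$ of $f$. Apply Proposition \ref{norm}.
\end{proof}

\subsection{The $p$-adic $L$-function in two variables}

\begin{proof}[End of the proof of Theorem \ref{principal}]
On an affinoid contained in $X$, Theorem \ref{free}(1) defines $\mu^\pm(\phi)\in A$ by
\[(\{\infty\}-\{0\})\otimes\phi=\mu^\pm(\phi)\,\sigma^\pm\quad\text{in }M^\pm .\]
It is continuous in $\phi\in\cA^\varrho(A)$ by Lemma \ref{finite}. Its value at a point $x$ is $\Phi_x^\pm((\{\infty\}-\{0\})\otimes\phi)$. As functions on $\fC$ are determined by their values, these linear forms are compatible when $\varrho$ and the affinoid vary. Let $\mu$ be the restriction of $\mu^++\mu^-$ to $\Z_p^*$.

Part (3) holds by construction, and part (2) is formula (\ref{lift}). For part (4), note that $A\sigma^\pm\cong A$ near $x\in S$, because $\sigma^\pm$ is a basis away from $x$. By Theorem \ref{free}(2), the element
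\[(\kappa(1+p)-\kappa_x(1+p))\cdot(\{\infty\}-\{0\})\otimes\phi\]
lies in this submodule. Its coordinate gives the required extension.
\end{proof}

\begin{remark}\label{final}
(1) Another choice of the pairs in \S3.2 multiplies $\mu^\pm$ by a function of absolute value $1$ at every point, by Proposition \ref{norm}(1). By part (3) of the theorem, $\mathrm{Ev}_x(\mu)$ agrees with the function of Stevens and Bella\"iche \cite{Be}, up to a non-zero scalar for each sign, at every $x\in X$ where the latter is defined.

(2) The poles cannot all be removed while keeping the interpolation formula. Let $x\in S$ have $\kappa_x(t)=t^{k-2}$ and $\alpha(x)=e_kp^{k/2-1}$. It comes from a cusp form which is new at $p$. Theorem \ref{free}, applied with $-e$ in place of $e$, shows that $M^\pm$ is free of rank one near $x$. At $x$ the function $\delta\circ Q_b$ is a polynomial. The restriction of an eigensymbol to the polynomials in $I_x$ is a classical eigensymbol of level $N$, hence is zero. So $\sigma^\pm$ vanishes at $x$. The $p$-adic $L$-function of $x$ is non-zero by \cite{Ro}, and therefore $\mu$ has a pole at $x$.

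(3) The two choices of $e$ together cover all points except the critical ones of even arithmetic weight. We have not decided whether some other normalization gives a generator on the whole of $\fC$. In odd weight the central character is not a square, and the vector $\phi_0$ has no analogue.
\end{remark}

\end{document}
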